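# A short proof of superrigidity for approximate orbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aaserud and Popa that if all free strongly ergodic actions of a countable group are OE-superrigid, then they are also superrigid for ultrapower and approximate orbit equivalence. The proof rests on an elementary lemma about restricting a full group to a subalgebra. We also show that the hypothesis cannot be placed on a single action only.

## 1. Introduction

The orbits of a free ergodic probability measure preserving (pmp) action of an infinite amenable group retain no trace of the group ([OW]). At the other extreme are the *OE-superrigid* actions, for which every orbit equivalence (OE) with another free action comes from a conjugacy ([F], [P1], [P2], [K1], [K2], [CK]).

Aaserud and Popa [AP] introduced two weakenings of OE. An *$\omega$-OE* is an orbit equivalence of the ultrapower actions. An *approximate OE* (*app-OE*) is an $\omega$-OE given by a sequence of isomorphisms of the original spaces. Their main rigidity theorem ([AP, 5.1]) says that if all free strongly ergodic actions of $\Gamma$ are OE-superrigid, then every $\omega$-OE (resp. app-OE) of such an action with a free action comes from an $\omega$-conjugacy (resp. an approximate conjugacy).

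The only earlier proof we know is the original one, which works in crossed products of ultrapower algebras. It adjoins the Fourier coefficients of the canonical unitaries and then builds two interlaced increasing sequences of separable subalgebras. Strong ergodicity of the limit comes from a permanence result for non-separable Cartan inclusions ([AP, 2.10]). The argument is then adapted to each application ([AP, 5.2, 5.3]).

We keep the idea from [AP] of passing to a separable subalgebra, but dispense with these constructions. On *any* invariant subalgebra where the action is free, restriction is an isomorphism between the stabilizer of that subalgebra in the full group and the full group of the restricted action (Lemma 2.2). The coefficients need not be adjoined, because they lie in the subalgebra automatically. This one isomorphism carries the orbit equivalence down and the conjugacy back up. The resulting statement (Theorem 3.1) contains both the theorem of [AP] and its variants (Corollaries 3.2 and 3.3). Its proof uses only Section 2, and no result of [AP].

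For completeness, Section 4 treats the other rigidity result of [AP], that approximately conjugate ergodic actions of a property (T) group are conjugate ([AP, 3.10, 3.11]). The method there is not new: it is the invariant vector argument of Hjorth [H] and Popa [P1], in the measure-theoretic form found in [Ke, 14.2].

Finally, the introduction of [AP] paraphrases the main theorem as if only the given action had to be OE-superrigid. This is more than [AP, 5.1] states, and we show in Proposition 5.1 that it is false.

## 2. Basics on full groups

Groups are countable and probability spaces are standard. We write $(D,\tau)$ for an abelian von Neumann algebra, not necessarily separable, with a faithful normal state. Isomorphisms and actions preserve $\tau$. Subalgebras are unital von Neumann subalgebras, and $E_C$ is the $\tau$-preserving conditional expectation onto $C$. Actions on separable algebras are the same thing as pmp actions.

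**2.1. Definition.** Let $\beta$ be an action of $\Lambda$ on $D$.

$1^\circ$ The action is *free* if, for $h\ne k$, the only $a\in D_+$ with $a\beta_h(x)=a\beta_k(x)$ for all $x\in D$ is $a=0$. If $\beta$ is free on an invariant subalgebra $C$, then it is free on $D$: take $x\in C$ and apply $E_C$, to get $E_C(a)=0$.

$2^\circ$ Let $(p_h)_{h\in\Lambda}$ be projections in $D$ with $\sum_h p_h=\sum_h\beta_h^{-1}(p_h)=1$. Then
$$\varphi(x)=\sum_h p_h\,\beta_h(x)$$
is an automorphism of $D$. These automorphisms form the *full group* $[\beta]$. Two actions on $D$ have the same full group exactly when each takes values in the full group of the other. For pmp actions, this means that they have the same orbits.

$3^\circ$ The action is *strongly ergodic* if for every $\varepsilon>0$ there are a finite set $F\subset\Lambda$ and $\delta>0$ such that every projection $p\in D$ satisfies
$$\max_{h\in F}\|\beta_h(p)-p\|_2<\delta\quad\Longrightarrow\quad\tau(p)(1-\tau(p))\le\varepsilon .$$

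The next lemma is an algebraic form of a familiar property of extensions of free actions, namely that they are bijective on orbits (cf. [P1, 1.4.2]).

**2.2. Lemma.** *Let $C\subset D$ be a $\beta$-invariant subalgebra on which $\beta$ is free. Then restriction to $C$ is a group isomorphism*
$$\{\varphi\in[\beta]:\varphi(C)=C\}\longrightarrow[\beta|_C].$$

*Proof.* Suppose $\varphi=\sum_h p_h\beta_h$ preserves $C$, and put $a_h=E_C(p_h)$. For $c\in C$, applying $E_C$ to $p_h\varphi(c)=p_h\beta_h(c)$ gives $a_h\varphi(c)=a_h\beta_h(c)$. Hence $a_ha_k\beta_h(c)=a_ha_k\beta_k(c)$, and freeness gives $a_ha_k=0$ for $h\ne k$. Since $\sum_h a_h=1$, each $a_h$ is a projection, so
$$\|p_h-a_h\|_2^2=\tau(p_h)-\tau(a_h^2)=0 .$$
Thus all $p_h$ lie in $C$, and $\varphi|_C\in[\beta|_C]$.

If $\varphi|_C=\mathrm{id}$, then freeness gives $p_h=0$ for $h\neq e$, so $\varphi=\mathrm{id}$. Finally, the formula defining an element of $[\beta|_C]$ also defines an element of $[\beta]$ that extends it. $\square$

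**2.3. Definition** ([AP]). Let $\Gamma\curvearrowright^\sigma X$ and $\Lambda\curvearrowright^\rho Y$ be free pmp actions, and put $A=L^\infty(X)$, $B=L^\infty(Y)$. Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultrapower $A^\omega$ consists of the bounded sequences in $A$, modulo those with $\lim_\omega\|a_n\|_2=0$. It contains $A$ as the constant sequences and carries the termwise action $\sigma^\omega$. Each of its projections is represented by a sequence of projections.

$1^\circ$ An isomorphism $\theta:A\to B$ is an *OE* if $\theta[\sigma]\theta^{-1}=[\rho]$, and a *conjugacy* if $\theta\sigma(\Gamma)\theta^{-1}=\rho(\Lambda)$. An OE $\theta$ *comes from a conjugacy* if $\varphi\theta$ is a conjugacy for some $\varphi\in[\rho]$.

$2^\circ$ The same conditions for $\theta:A^\omega\to B^\omega$ and the actions $\sigma^\omega,\rho^\omega$ define *$\omega$-OE*, *$\omega$-conjugacy*, and *coming from an $\omega$-conjugacy*. One writes *app-OE* and *app-conjugacy* when the isomorphism is of *ultraproduct form*, that is, given termwise by isomorphisms $\theta_n:A\to B$.

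$3^\circ$ The action $\sigma$ is *OE-superrigid* (resp. *$\omega$-OE superrigid*, *app-OE superrigid*) if every OE (resp. $\omega$-OE, app-OE) with a free pmp action comes from a conjugacy (resp. $\omega$-conjugacy, app-conjugacy).

To compare with the wording of [AP, 5.1], note that $\varphi=\sum_hp_h\rho^\omega_h$ equals $\mathrm{Ad}(u)$ for the unitary $u=\sum_hp_hv_h$ in the normalizer of $B^\omega$ in $B^\omega\rtimes\Lambda$. Here the $v_h$ are the canonical unitaries.

**2.4. Remarks.** $1^\circ$ Strong ergodicity passes from $A$ to $A^\omega$, and hence to every invariant subalgebra of $A^\omega$, with the same $F$ and $\delta$. Indeed, if $p=(p_n)_n$ satisfies the strict inequality in 2.1.$3^\circ$, then so does $p_n$ for $\omega$-almost all $n$.

$2^\circ$ A measure preserving bijection $T:P\to Q$ between Borel subsets of $Y$ extends to an automorphism of $Y$. Send $y\notin P$ to $T^{-k}y$, where $k\ge0$ is least with $T^{-k}y\notin Q$. The set $N$ of points with no such $k$ is null, since the sets $T^{-j}N$, $j\ge0$, are disjoint and have equal measure.

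**2.5. Lemma.** *Every element of $[\rho^\omega]$ is of ultraproduct form.*

*Proof.* Enumerate $\Lambda=\{h_i\}_i$ and let $\varphi=\sum_ip_i\rho^\omega_{h_i}$. Represent $p_i$ by sets $P_{i,n}\subset Y$. Removing from $P_{i,n}$ the finitely many sets $P_{j,n}$ and $h_ih_j^{-1}P_{j,n}$, $j<i$, does not change $p_i$. After this, for each $n$, the sets $P_{i,n}$ are disjoint, and so are the sets $h_i^{-1}P_{i,n}$.

By 2.4.$2^\circ$, the maps $h_i:h_i^{-1}P_{i,n}\to P_{i,n}$ extend to a single automorphism of $Y$. Let $\varphi_n$ be the induced automorphism of $B$. Then $\psi=(\varphi_n)_n$ satisfies $p_i\psi(x)=p_i\varphi(x)$ for all $i$ and all $x\in B^\omega$. Since $\sum_ip_i=1$, we get $\psi=\varphi$. $\square$

## 3. $\omega$-OE rigidity

Fix a family $\mathcal H$ of subgroups of $\Gamma$. Call a pmp $\Gamma$-action *admissible* if it is free and every $H\in\mathcal H$ acts strongly ergodically.

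**3.1. Theorem.** *Assume that every OE from an admissible $\Gamma$-action to a free pmp $\Lambda$-action comes from a conjugacy. Let $\theta:A^\omega\to B^\omega$ be an $\omega$-OE from an admissible $\Gamma$-action $\sigma$ to a free pmp $\Lambda$-action $\rho$. Then there is $\varphi\in[\rho^\omega]$ such that*
$$(\varphi\theta)\,\sigma^\omega(\Gamma)\,(\varphi\theta)^{-1}=\rho^\omega(\Lambda).$$
*If $\theta$ is an app-OE, then $\varphi\theta$ is an app-conjugacy.*

*Proof.* Put $\alpha=\theta\sigma^\omega\theta^{-1}$ and $\beta=\rho^\omega$, so that $[\alpha]=[\beta]$. The group generated by $\alpha(\Gamma)$ and $\beta(\Lambda)$ is countable. Hence the translates of $\theta(A)\cup B$ under this group generate a separable subalgebra $C\subset B^\omega$, invariant under both actions. Both actions are free on $C$, because $C$ contains $\theta(A)$ and $B$. By 2.4.$1^\circ$, $\alpha|_C$ is admissible.

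Lemma 2.2, applied to $\beta$ and to $\alpha$, gives $\alpha(\Gamma)|_C\subset[\beta|_C]$ and $\beta(\Lambda)|_C\subset[\alpha|_C]$. So $\mathrm{id}_C$ is an OE, and by assumption some $\varphi_0\in[\beta|_C]$ conjugates $\alpha(\Gamma)|_C$ onto $\beta(\Lambda)|_C$.

Both $\alpha(\Gamma)$ and $\beta(\Lambda)$ lie in the domain of the isomorphism of Lemma 2.2. Therefore the preimage $\varphi$ of $\varphi_0$ conjugates $\alpha(\Gamma)$ onto $\beta(\Lambda)$. The last assertion follows from Lemma 2.5. $\square$

Taking $\mathcal H=\{\Gamma\}$ and letting $\Lambda$ vary, we obtain the theorem of Aaserud and Popa.

**3.2. Corollary** ([AP, 5.1]). *If all free strongly ergodic pmp actions of $\Gamma$ are OE-superrigid, then they are all $\omega$-OE superrigid and app-OE superrigid.*

The concrete examples need theorems about ordinary OE, which we quote in the form used in [AP]. An action is *aperiodic* if every finite index subgroup acts ergodically.

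**(a)** Every free aperiodic pmp action of each of the following groups $\Gamma$ is OE-superrigid:

- a finite index subgroup of a finite product of mapping class groups of compact orientable surfaces, whose genera $g_i$ and numbers of boundary components $p_i$ satisfy $3g_i+p_i>4$ and $(g_i,p_i)\neq(2,0),(1,2)$ ([K1]);
- the pure braid group on at least two strands of a closed orientable surface of genus at least two ([CK]);
- $SL(3,\mathbb Z)*_\Sigma SL(3,\mathbb Z)$, where $\Sigma$ is defined by $t_{31}=t_{32}=0$ ([K2]).

**(b)** Let $\Gamma=\Gamma_1*_H\Gamma_2$, where each $\Gamma_i$ is a lattice in a non-compact connected simple Lie group with trivial center and real rank at least two. Suppose that $H$ is infinite and of infinite index in each $\Gamma_i$, and that $[H:gHg^{-1}\cap H]=\infty$ for all $g\in\Gamma_i\setminus H$. Then every free pmp $\Gamma$-action that is aperiodic on $H$ is OE-superrigid ([K2, 1.3]).

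**(c)** Let $\Gamma=\Gamma_1\times\Gamma_2$, where each $\Gamma_i$ is torsion free and $H^2_b(\Gamma_i,\ell^2\Gamma_i)\ne0$. If both factors act ergodically in a free pmp $\Gamma$-action, then every OE from it to a free pmp $\Gamma$-action comes from a conjugacy ([MS, 1.6]).

**3.3. Corollary** ([AP, 5.2 and 5.3.$1^\circ$]). *Let $\sigma$ be a free pmp $\Gamma$-action.*

$1^\circ$ *If $\Gamma$ is as in* (a) *and $\sigma$ is aperiodic and strongly ergodic, then $\sigma$ is $\omega$-OE and app-OE superrigid.*

$2^\circ$ *The same holds if $\Gamma$ is as in* (b) *and $\sigma|_H$ is aperiodic and strongly ergodic.*

$3^\circ$ *If $\Gamma$ is as in* (c) *and both factors act strongly ergodically, then every $\omega$-OE (resp. app-OE) from $\sigma$ to a free pmp $\Gamma$-action comes from an $\omega$-conjugacy (resp. app-conjugacy).*

*Proof.* Take for $\mathcal H$, respectively, the finite index subgroups of $\Gamma$, the finite index subgroups of $H$, and $\{\Gamma_1,\Gamma_2\}$. In the last case take $\Lambda=\Gamma$. Then (a), (b), (c) supply the hypothesis of Theorem 3.1. The action $\sigma$ is admissible because, in a strongly ergodic action, a finite index subgroup that acts ergodically acts strongly ergodically ([AE, Lemma 3.1]). $\square$

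## 4. Approximate conjugacy

Let $\Gamma$ have property (T), and let $F$ be a finite generating set. There is $\kappa>0$ such that, in any unitary representation $\pi$, every vector $\xi$ is within $\kappa^{-1}\max_{g\in F}\|\pi_g\xi-\xi\|$ of an invariant vector (see [BHV, Chapter 1]).

For maps defined on $(X,\mu)$, put $d(S,T)=\mu\{x:Sx\ne Tx\}$. In the notation of [AP], $\|S-T\|_2^2=2d(S,T)$.

**4.1. Lemma.** *Let $\Gamma\curvearrowright^\sigma X$ and $\Gamma\curvearrowright^\rho Y$ be pmp actions, and let $T:X\to Y$ be an isomorphism with $d(T\sigma_g,\rho_gT)\le\delta$ for $g\in F$. Then there is an equivariant measure preserving bijection $S$ between invariant subsets of $X$ and $Y$, which is defined and equal to $T$ outside a set of measure at most $16\delta/\kappa^2$.*

*Proof.* We may assume $X=Y$ and $T=\mathrm{id}$. Let $R\subset X\times X$ be the equivalence relation generated by both actions. Equip it with the usual measure $m$, obtained by integrating the number of points in a row, or equivalently in a column. The action $g(x,y)=(\sigma_gx,\rho_gy)$ preserves $m$, and the diagonal $\Delta$ satisfies $m(g\Delta\mathbin\triangle\Delta)\le2\delta$ for $g\in F$.

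So some invariant real function $\eta$ has $\|\eta-1_\Delta\|_2^2\le2\delta/\kappa^2$. The invariant set $\Omega=\{\eta>1/2\}$ then satisfies $m(\Omega\mathbin\triangle\Delta)\le8\delta/\kappa^2$.

Keep the points of $\Omega$ that are alone in both their row and their column. They form an invariant subset of $R$, which is the graph of an equivariant measure preserving partial bijection $S$. We have $Sx=x$ unless the row or the column indexed by $x$ meets $\Omega\mathbin\triangle\Delta$. Such $x$ form a set of measure at most $2m(\Omega\mathbin\triangle\Delta)$. $\square$

**4.2. Corollary** ([AP, 3.10, 3.11, 5.3.$2^\circ$]). *Let $\Gamma$ have property* (T).

$1^\circ$ *If $\sigma$ is ergodic and $16\delta<\kappa^2$, then the map $S$ in 4.1 is a conjugacy with $d(S,T)\le16\delta/\kappa^2$.*

$2^\circ$ *Every app-conjugacy of an ergodic $\Gamma$-action with another action is represented by a sequence of conjugacies. In particular, if the factors in 3.3.$3^\circ$ have property* (T), *then every app-OE there comes from a conjugacy.*

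$3^\circ$ *Let $\sigma$ be any pmp $\Gamma$-action. If automorphisms $T_n$ satisfy $d(T_n\sigma_g,\sigma_gT_n)\to0$ for all $g$, then $d(S_n,T_n)\to0$ for some automorphisms $S_n$ commuting with $\sigma$.*

*Proof.* $1^\circ$ The domain of $S$ is invariant and non-null, hence conull. Its range has the same measure.

$2^\circ$ Identify the two groups by the isomorphism associated with the app-conjugacy $(T_n)_n$. Every automorphism $U$ moves some set of measure at least $d(U,\mathrm{id})/3$ off itself, by a Borel 3-coloring of its support. Hence $\lim_\omega d(T_n\sigma_g,\rho_gT_n)=0$ for each $g$, and $1^\circ$ applies for $\omega$-almost all $n$.

$3^\circ$ Apply 4.1 with $\rho=\sigma$ and extend the resulting partial maps by 2.4.$2^\circ$. That extension procedure preserves equivariance. $\square$

## 5. A final remark

The proof of Theorem 3.1 applies superrigidity to an extension of $\sigma$, rather than to $\sigma$ itself. We show that superrigidity of $\sigma$ alone is not enough. The example combines an approximate conjugacy in the spirit of [AP, 3.7] with the standard device of changing one free factor within its orbits. Let $K=\bigcup_nK_n$ be the group of finitary permutations of $\mathbb N$, where $K_n$ is the symmetric group on $n$ letters.

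**5.1. Proposition.** *The Bernoulli action $\sigma$ of $\Gamma=\mathbb F_2\times K$ on $[0,1]^\Gamma$ is free, strongly ergodic and OE-superrigid. It is app-OE to a free pmp action of $\Lambda=(\mathbb Z^2*\mathbb Z)\times K$, and $\Lambda\not\simeq\Gamma$. Thus $\sigma$ is neither app-OE superrigid nor $\omega$-OE superrigid.*

*Proof.* Bernoulli actions of non-amenable groups are strongly ergodic ([Sc]). By [P2, Corollary 1.3], they are OE-superrigid if the group is a product of a non-amenable group and an infinite group and has no non-trivial finite normal subgroup. This applies to $\Gamma$.

Put $W=[0,1]^K$ and $W'=[0,1]\times W$, with $K$ acting trivially on the extra factor. Then $\sigma$ is the action on $W^{\mathbb F_2}$ in which $\mathbb F_2$ shifts the coordinates and $K$ acts in each coordinate. Define $\sigma'$ in the same way on
$$(W')^{\mathbb F_2}=Z\times W^{\mathbb F_2},\qquad Z=[0,1]^{\mathbb F_2}.$$
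The finite group $K_n$ acts freely on the non-atomic spaces $W$ and $W'$. Matching fundamental domains gives a $K_n$-equivariant isomorphism $W\to W'$. Applied in every coordinate, it intertwines $\sigma$ and $\sigma'$ on $\mathbb F_2\times K_n$. These maps form an app-conjugacy $\theta$ from $\sigma$ to $\sigma'$.

Write $\mathbb F_2=\langle a,b\rangle$. By [OW], the free ergodic action of $\langle a\rangle$ on $Z$ has the same orbits as a free pmp action of $\mathbb Z^2$. Together with $b$, this gives an action of $L=\mathbb Z^2*\mathbb Z$ on $Z$ with the same orbits as $\mathbb F_2$. This action is free, because at almost every point a non-empty reduced word in $L$ acts as a non-empty reduced word in $\mathbb F_2$.

Define $c(l,z)\in\mathbb F_2$ by $lz=c(l,z)z$, and set
$$\rho_{(l,k)}(z,x)=\sigma'_{(c(l,z),k)}(z,x).$$
Since $c$ is a cocycle and $K$ acts trivially on $Z$, this is a pmp action of $\Lambda=L\times K$. Since $l\mapsto c(l,z)$ is a bijection, $\rho$ is free and has the same orbits as $\sigma'$. Hence $[\rho^\omega]=[(\sigma')^\omega]$, and $\theta$ is an app-OE from $\sigma$ to $\rho$.

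In both $\Gamma$ and $\Lambda$ the torsion elements form the subgroup $K$. The quotients are $\mathbb F_2$ and $L$, and only the latter contains $\mathbb Z^2$. So $\Gamma\not\simeq\Lambda$, whereas an $\omega$-conjugacy of free actions would give an isomorphism. $\square$
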